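\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R^n}
\newcommand{\E}{\mathcal E}
\newcommand{\EA}{\mathcal E^+(A)}
\newcommand{\PA}{\breve{\mathcal E}^+(A)}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Solvability of the inner Gauss variational problem]{A short proof of the solvability criterion for the inner Gauss variational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31C15}
\keywords{Riesz energy, external field, inner balayage, orthogonal projection}

\begin{abstract}
For the Riesz kernel $|x-y|^{\alpha-n}$ of order $\alpha\in(0,2]$, $\alpha<n$, consider the energy of a probability measure on $A\subset\R$ in the attractive field of a positive measure $\omega$. Suppose that $A$ is quasiclosed and has positive inner capacity $c_*(A)$, and that the inner balayage $\omega^A$ has finite energy. N.~Zorii proved that a minimizer exists exactly when $c_*(A)<\infty$ or $\omega^A(\R)\geqslant1$, and that the weighted equilibrium constant then has the sign of $1-\omega^A(\R)$. We give a short proof of her theorem in its full generality. It consists in projecting $\omega^A$ onto the closure of the admissible class and testing the resulting variational inequality with truncations of $\omega^A$ itself. The proof uses no pointwise properties of potentials, no equilibrium measures, and no principle of positivity of mass.
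\end{abstract}

\maketitle

\section{Introduction and statement of the problem}\label{sec-intro}

Let $n\geqslant2$ be an integer, and let $0<\alpha\leqslant2$, $\alpha<n$. This note concerns the existence of measures of least energy in an external field, for the Riesz kernel $\kappa_\alpha(x,y):=|x-y|^{\alpha-n}$ on $\R$ (see \cite{L,O} for background, and \cite{DOSW,Z-R,Z} for recent work). Our notation is mostly that of \cite{Z}.

Write $\mathfrak M^+$ for the cone of positive Radon measures on $\R$. \emph{Vague} convergence means convergence of $\mu(\varphi):=\int\varphi\,d\mu$ for each $\varphi$ in $C_0(\R)$, the space of compactly supported continuous functions. Potentials and mutual energies are given by
\[U^\mu(x):=\int\kappa_\alpha(x,y)\,d\mu(y),\qquad I(\mu,\nu):=\int U^\mu\,d\nu.\]
Let $\E^+$ consist of the $\mu\in\mathfrak M^+$ with $I(\mu,\mu)<\infty$. On $\E:=\E^+-\E^+$, the form $\langle\mu,\nu\rangle:=I(\mu,\nu)$ is an inner product \cite[Theorem~1.15]{L}, and its norm $\|\cdot\|$ defines the \emph{strong} topology.

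For $A\subset\R$, let $\EA$ be the convex cone of those $\mu\in\E^+$ for which $A^c:=\R\setminus A$ is $\mu$-negligible, and put
\[\PA:=\bigl\{\mu\in\EA:\ \mu(\R)=1\bigr\}.\]
The \emph{Gauss functional} associated with an external field $f$ is
\[I_f(\mu):=\|\mu\|^2+2\int f\,d\mu.\]
The fields considered below are integrable with respect to every $\mu\in\EA$ (Lemma~\ref{l-bal}), so the \emph{inner Gauss variational problem} takes the following form.

\begin{problem}\label{pr}
Decide whether $I_f$ attains its infimum over $\PA$.
\end{problem}

A minimizer is denoted by $\lambda_{A,f}$, and the number
\[c_{A,f}:=\int\bigl(U^{\lambda_{A,f}}+f\bigr)\,d\lambda_{A,f}\]
is called the \emph{inner $f$-weighted equilibrium constant}.

For an attractive field $f=-U^\omega$, vague compactness does not settle the problem: $f$ need not be lower semicontinuous, $A$ need not be closed, and mass may escape to infinity. Zorii \cite{Z} found the answer in terms of inner balayage, extending results of Dragnev, Orive, Saff, and Wielonsky \cite{DOSW} and of her paper \cite{Z-R}. Our purpose is to give a simpler proof of her theorem.

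\section{Main results}\label{sec-main}

$\bullet$ Except in Sections~\ref{sec-prel} and \ref{sec-ap}, we work under the hypotheses of \cite{Z}. That is, $A$ has inner capacity $c_*(A)>0$, and:
\begin{itemize}
\item[$(\mathcal H_1)$] $\EA$ is a strongly closed subset of $\E^+$;
\item[$(\mathcal H_2)$] $f=-U^\omega$, where $\omega\in\mathfrak M^+$ and $U^\omega\not\equiv\infty$;
\item[$(\mathcal H_3)$] the inner balayage $\omega^A$ belongs to $\E^+$.
\end{itemize}
The definitions of $c_*(A)$ and $\omega^A$ are recalled in Section~\ref{sec-prel}. Every quasiclosed set satisfies $(\mathcal H_1)$, see Section~\ref{sec-quasi}. Both the energy of $\omega$ and the total mass of $\omega^A$ may be infinite.

\subsection{On the solvability of Problem~\ref{pr}}
The result to be proved is the following.

\begin{theorem}[{Zorii \cite[Theorem~2.6]{Z}}]\label{th-main}
The minimizer $\lambda_{A,f}$ exists if and only if
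\[c_*(A)<\infty\quad\text{or}\quad\omega^A(\R)\geqslant1.\]
When it exists, it is unique, and
\begin{align*}
c_{A,f}&<0\quad\text{if \ $\omega^A(\R)>1$},\\
c_{A,f}&=0\quad\text{if \ $\omega^A(\R)=1$},\\
c_{A,f}&>0\quad\text{if \ $\omega^A(\R)<1$}.
\end{align*}
\end{theorem}

\subsection{On the closure of the admissible class}
Let $\K$ denote the strong closure of $\PA$ in $\E^+$. The finiteness of $c_*(A)$ enters the proof only through the next lemma, which does not involve the field.

\begin{lemma}\label{l-closure}
If $c_*(A)<\infty$, then $\K=\PA$. If $c_*(A)=\infty$, then
\[\K=\bigl\{\mu\in\EA:\ \mu(\R)\leqslant1\bigr\}.\]
\end{lemma}

\subsection{On the novelty of the proof}
The proof of Theorem~\ref{th-main} in \cite{Z} studies the \emph{extremal measure} $\xi$, the common limit of all minimizing nets. It rests on four substantial ingredients:
\begin{itemize}
\item[(a)] a lower bound for $U^\xi+f$ nearly everywhere on $A$ \cite[Lemma~4.6]{Z}, obtained by solving the problem on compact subsets of $A$ and passing to the limit in the Frostman-type inequalities for the solutions;
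\item[(b)] a refined principle of positivity of mass, used when $\omega^A(\R)>1$;
\item[(c)] a representation of $\lambda_{A,f}$ through the inner equilibrium measure of $A$ \cite[Theorem~2.10]{Z}, used when $\omega^A(\R)<1$;
\item[(d)] the strong closedness of $\PA$ for $c_*(A)<\infty$, quoted from \cite[Theorem~3.6]{Z-R}.
\end{itemize}
Here (a), (b), and (c) are all replaced by the one-line inequality (\ref{key}), and (d) is proved directly by the estimate (\ref{tail}). The later papers \cite{Z-gen,Z-Fug} obtain related criteria for more general kernels, under different assumptions on $\omega$. By their author's account they continue her earlier approach, and our detailed comparison is with \cite{Z} only.

Several ideas are retained from \cite{Z}. The statement of Lemma~\ref{l-bal} is contained in Lemma~2.1 and Theorem~4.2 there, and our projection $\xi$ is the extremal measure just mentioned. Making up missing mass by measures of small energy, and deducing $\xi(\R)=1$ from the negativity of the constant, both come from \cite[Section~5.1]{Z}. The cut-off argument behind (\ref{tail}) is of a kind familiar from concentration-compactness \cite{Li}. All these steps are proved below.

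Section~\ref{sec-prel} lists what we take from the literature, Sections~\ref{sec-prep} and \ref{sec-proofs} contain the proof, and Section~\ref{sec-ap} adds two complements on which the proof does not depend.

\section{Preliminaries}\label{sec-prel}

\subsection{Three classical facts}
We use the following textbook results.
\begin{itemize}
\item[(F1)] The cone $\E^+$ is strongly complete, and strong convergence in $\E^+$ implies vague convergence (Cartan, Deny; see \cite{D} or \cite[Section~I.4.13]{L}).
\item[(F2)] The total mass $\mu(\R)$ and the energy $I(\mu,\mu)$ are vaguely lower semicontinuous on $\mathfrak M^+$ (for the energy, see \cite[Lemma~2.2.1]{F}).
\item[(F3)] A nonempty, convex, strongly complete set $\mathcal C\subset\E$ has exactly one point $p$ nearest to a given $\theta\in\E$, called the \emph{projection} of $\theta$. It satisfies
\[\langle p-\theta,\mu-p\rangle\geqslant0\quad\text{for all $\mu\in\mathcal C$}\]
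(see \cite[Section~1.12]{E}). If $\mathcal C$ is a cone, the choices $\mu=0$ and $\mu=2p$ give $\langle p-\theta,p\rangle=0$.
\end{itemize}

\subsection{On the inner capacity}
The inner capacity of an arbitrary $A\subset\R$ is defined by
\begin{equation}\label{cap}
1/c_*(A):=\inf\bigl\{\|\mu\|^2:\ \mu\in\PA\bigr\},
\end{equation}
see \cite[Section~2.3]{F} or \cite[Section~2]{Z-bal}. Thus $c_*(A)>0$ means that $\PA\ne\varnothing$. If $c_*(A)<\infty$, then by homogeneity
\begin{equation}\label{mass}
\nu(\R)^2\leqslant c_*(A)\,\|\nu\|^2\quad\text{for all $\nu\in\EA$ of finite mass}.
\end{equation}

\subsection{On the inner balayage}
From the theory of balayage we need only the definition. It is due to Cartan \cite{C} for $\alpha=2$ and to Zorii \cite[Definition~3.9]{Z-bal} for Riesz kernels; cf.\ \cite[Section~3.1]{Z}, where equivalent definitions are listed.

\begin{definition}
For $\mu\in\E^+$, let $\mu^A$ be the projection of $\mu$ onto the strong closure of $\EA$. The \emph{inner balayage} of $\omega\in\mathfrak M^+$ onto $A$ is the measure $\omega^A\in\mathfrak M^+$ such that
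\begin{equation}\label{sym}
I(\omega^A,\mu)=I(\omega,\mu^A)\quad\text{for all $\mu\in\E^+$}.
\end{equation}
\end{definition}

\section{Proofs of the main results: preparatory lemmas}\label{sec-prep}

In this section and the next, we write $\sigma:=\omega^A$.

\subsection{A nearest point problem}
The first lemma turns Problem~\ref{pr} into that of finding a point of $\PA$ nearest to $\sigma$.

\begin{lemma}\label{l-bal}
We have $\sigma\in\EA$, and $\int f\,d\mu=-\langle\sigma,\mu\rangle$ for all $\mu\in\EA$. Consequently, for these $\mu$,
\begin{equation}\label{dist}
I_f(\mu)=\|\mu-\sigma\|^2-\|\sigma\|^2,\qquad\int(U^\mu+f)\,d\mu=\langle\mu-\sigma,\mu\rangle.
\end{equation}
\end{lemma}

\begin{proof}
If $\mu\in\EA$, then $\mu^A=\mu$, so (\ref{sym}) and $(\mathcal H_3)$ give $I(\omega,\mu)=\langle\sigma,\mu\rangle<\infty$. This is the formula for $\int f\,d\mu$, and (\ref{dist}) follows.

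By $(\mathcal H_1)$, the projection $p:=\sigma^A$ lies in $\EA$. Using (\ref{sym}) with $\mu=\sigma$, and then the formula just proved with $\mu=p$, we get
\[\langle\sigma,\sigma\rangle=I(\omega,p)=\langle\sigma,p\rangle.\]
So $p-\sigma$ is orthogonal to $\sigma$. By (F3) it is also orthogonal to $p$, whence $\sigma=p\in\EA$.
\end{proof}

\subsection{Truncation}
Fix functions $\varphi_k\in C_0(\R)$ with $0\leqslant\varphi_k\uparrow1$ pointwise. If $\mu\in\EA$, then both $\varphi_k\mu$ and $\mu-\varphi_k\mu$ lie in $\EA$. The mass $\mu(\varphi_k)$ of $\varphi_k\mu$ is finite and increases to $\mu(\R)$.

\begin{lemma}\label{l-cut}
For every $\mu\in\E^+$,
\[\|\mu-\varphi_k\mu\|^2\leqslant\|\mu\|^2-\|\varphi_k\mu\|^2,\]
and the right-hand side tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The right-hand side exceeds the left by $2\langle\varphi_k\mu,\mu-\varphi_k\mu\rangle$, which is nonnegative because the kernel and both measures are positive. By monotone convergence, $\|\varphi_k\mu\|^2\uparrow\|\mu\|^2$.
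\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Lemma~\ref{l-closure}}
By $(\mathcal H_1)$, (F1), and (F2), every $\mu\in\K$ belongs to $\EA$ and has $\mu(\R)\leqslant1$.

Let $c_*(A)=\infty$. By (\ref{cap}), there are $\tau_j\in\PA$ with $\|\tau_j\|\to0$. Any $\mu\in\EA$ with $\mu(\R)\leqslant1$ is then the strong limit of the measures $\mu+(1-\mu(\R))\tau_j\in\PA$, and so belongs to $\K$.

Let $c_*(A)<\infty$, and let $\mu_j\in\PA$ converge strongly to $\mu\in\K$. Inequality (\ref{mass}) for $\nu=\mu_j-\varphi_k\mu_j$ and Lemma~\ref{l-cut} give
\begin{equation}\label{tail}
\bigl(1-\mu_j(\varphi_k)\bigr)^2\leqslant c_*(A)\bigl(\|\mu_j\|^2-\|\varphi_k\mu_j\|^2\bigr).
\end{equation}
Fix $k$ and let $j\to\infty$. Then $\|\mu_j\|\to\|\mu\|$, while by (F1), $\mu_j(\varphi_k)\to\mu(\varphi_k)$ and $\varphi_k\mu_j\to\varphi_k\mu$ vaguely. Hence, by (F2),
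\[\bigl(1-\mu(\varphi_k)\bigr)^2\leqslant c_*(A)\bigl(\|\mu\|^2-\|\varphi_k\mu\|^2\bigr).\]
As $k\to\infty$, the right-hand side tends to $0$. Thus $\mu(\R)=1$, that is, $\mu\in\PA$.\qed

\subsection{Proof of Theorem~\ref{th-main}}\label{sec-pf}
The set $\K$ is nonempty, convex, and, by (F1), strongly complete. Let $\xi$ be the projection of $\sigma$ onto $\K$, and put
\[C:=\langle\xi-\sigma,\xi\rangle.\]
By Lemma~\ref{l-closure}, $\xi\in\EA$ and $\xi(\R)\leqslant1$. The set $\PA$ and its closure $\K$ are at the same distance from $\sigma$. So (\ref{dist}) and the uniqueness of the projection show that
\begin{equation}\label{crit}
\lambda_{A,f}\text{ exists}\iff\xi(\R)=1,
\end{equation}
and that in this case $\lambda_{A,f}=\xi$ and $c_{A,f}=C$.

By (F3), $\langle\xi-\sigma,\mu\rangle\geqslant C$ for all $\mu\in\PA$. By homogeneity,
\begin{equation}\label{var}
\langle\xi-\sigma,\nu\rangle\geqslant C\,\nu(\R)\quad\text{for all $\nu\in\EA$ of finite mass}.
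\end{equation}
Since $\sigma\in\EA$, we may take $\nu=\varphi_k\sigma$. Together with Lemma~\ref{l-cut}, this gives
\begin{equation}\label{key}
C\bigl(1-\sigma(\varphi_k)\bigr)\geqslant\langle\xi-\sigma,\xi-\varphi_k\sigma\rangle\longrightarrow\|\xi-\sigma\|^2\quad\text{as $k\to\infty$}.
\end{equation}
In particular, if $\xi\ne\sigma$, then the left-hand side is positive for all large $k$.

\smallskip
\emph{Case $1<\sigma(\R)\leqslant\infty$.} Here $\xi\ne\sigma$, since $\xi(\R)\leqslant1$. As $\sigma(\varphi_k)>1$ for large $k$, (\ref{key}) yields $C<0$. Now (\ref{var}) with $\nu=\xi$ reads $C\geqslant C\,\xi(\R)$, which forces $\xi(\R)=1$. By (\ref{crit}), $\lambda_{A,f}$ exists, and $c_{A,f}<0$.

\smallskip
\emph{Case $\sigma(\R)=1$.} Here $\sigma\in\PA$, so $\xi=\sigma$. Thus $\lambda_{A,f}$ exists, and $c_{A,f}=0$.

\smallskip
\emph{Case $\sigma(\R)<1$.} If $c_*(A)=\infty$, then $\sigma\in\K$ by Lemma~\ref{l-closure}. Hence $\xi=\sigma$, and by (\ref{crit}) there is no minimizer. If $c_*(A)<\infty$, then $\xi(\R)=1$ by the same lemma, so $\lambda_{A,f}$ exists and $\xi\ne\sigma$. As $\sigma(\varphi_k)<1$ for all $k$, (\ref{key}) yields $c_{A,f}>0$.\qed

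\section{Applications}\label{sec-ap}

\subsection{Quasiclosed sets}\label{sec-quasi}
A set $A$ is \emph{quasiclosed} if, for each $\varepsilon>0$, there are a closed set $F$ and an open set $G\supset A\bigtriangleup F$ with $c_*(G)<\varepsilon^2$. Such a set satisfies $(\mathcal H_1)$ by \cite[Theorem~3.9]{Z-R}. We include a proof, so that the version of Theorem~\ref{th-main} stated in the abstract is also self-contained.

Let $\mu_j\in\EA$ converge strongly to $\mu\in\E^+$, and put $M:=\sup_j\|\mu_j\|$. For any $\nu\in\E^+$ we have $\nu(G)\leqslant\varepsilon\|\nu\|$, as is seen by applying (\ref{mass}), with $G$ in place of $A$, to the restrictions of $\nu$ to compact subsets of $G$. Since $F^c\subset A^c\cup G$, it follows that $\mu_j(F^c)\leqslant\varepsilon M$. As $F^c$ is open, vague convergence gives $\mu(F^c)\leqslant\varepsilon M$. Thus $A^c$ lies in the open set $F^c\cup G$, whose $\mu$-measure is at most $2\varepsilon M$. Letting $\varepsilon\to0$, we obtain $\mu\in\EA$.

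\subsection{Other orders and signed charges}
Facts (F1)--(F3), and hence Lemmas~\ref{l-closure} and \ref{l-cut}, hold for every $\alpha\in(0,n)$. The method therefore also works for $\alpha>2$, where the domination principle fails.

Let $c_*(A)>0$, assume $(\mathcal H_1)$, and let $f=-U^\theta$ for a signed $\theta\in\E$. Denote by $\sigma$ the projection of $\theta$ onto $\EA$, known as the \emph{inner pseudo-balayage} of $\theta$. Then Theorem~\ref{th-main} holds with $\sigma$ in place of $\omega^A$. For results of this type see \cite{Z-ps,Z-Fug}; we claim no novelty for the statement.

Indeed, (\ref{dist}) now holds with $\theta$ in place of $\sigma$. Let $\xi$ be the projection of $\theta$ onto $\K$, and put $C:=\langle\xi-\theta,\xi\rangle$. Then (\ref{crit}) is unchanged, (\ref{var}) holds with $\theta$ in place of $\sigma$, and (\ref{key}) becomes
\[C\bigl(1-\sigma(\varphi_k)\bigr)\geqslant\langle\xi-\theta,\xi-\varphi_k\sigma\rangle\longrightarrow\|\xi-\sigma\|^2+\langle\sigma-\theta,\xi-\sigma\rangle,\]
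where the last term is nonnegative by (F3). Moreover, $\sigma\in\K$ still implies $\xi=\sigma$, because $\K\subset\EA$. The three cases in Section~\ref{sec-pf} now apply word for word.

\end{document}
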